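# Quantum-limited linewidth of a chaotic laser cavity with any number of open channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lasing mode of a chaotic cavity has the smallest decay rate $\Gamma$ among the $L$ modes in the gain bandwidth, and its quantum-limited linewidth is proportional to the Petermann factor $K$. We derive the joint distribution of $\Gamma$ and $K$ for a time-reversal symmetric cavity with $N$ fully transmitted channels, including the constraint that the mode is the narrowest. The result holds uniformly in $N$ as $L/\sqrt N\to\infty$. The decay rate is distributed as the smallest of $c_NL$ independent $\chi^2_N$ variables, with $c_N$ explicit, and $\Gamma K/(K-1)$ is an independent $\chi^2_{N+4}$ variable. For $1\ll\ln(L/\sqrt N)\ll N$ the Petermann factor concentrates at $\frac12[N/\ln(L/\sqrt N)]^{1/2}$, with Gaussian fluctuations.

---

Spontaneous emission sets a lower bound on the linewidth of a laser. For a mode with decay rate $\Gamma$ that emits $I$ photons per unit time, the bound is

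$$\delta\omega=K\,\Gamma^2/2I. \tag{1}$$

Schawlow and Townes [1] obtained it with $K=1$. The Petermann factor $K\ge1$ corrects for the non-orthogonality of the modes of an open resonator [2].

In a chaotic cavity $K$ is a random quantity. Patra, Schomerus, and Beenakker [3] found its distribution at a given small $\Gamma$ for a single channel. They left $N>1$ open and identified the obstacle: the lasing mode must be the eigenvalue closest to the real axis. For broken time-reversal symmetry, Refs. [4,5] obtained the mean of $K$ at given $\Gamma$ for any $N$, and estimated the lasing value by assuming independent decay rates. With time-reversal symmetry, the usual case in optics, their results for $N>2$ were numerical.

Later work gave the joint density of $\Gamma$ and $K$ for one channel [6] and for Gaussian complex symmetric matrices [7], in both cases without the constraint. The law of the smallest decay rate is known for broken time-reversal symmetry [8,9], where the eigenvalue correlations are determinantal. That structure is not available with time-reversal symmetry, although the mean density of decay rates is known [10].

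Here we solve the constrained problem with time-reversal symmetry for any number of fully transmitted channels. We show that the narrowest modes form a Poisson process and determine the Petermann factor attached to each of them. The number of channels may be fixed, or may grow with the gain bandwidth at any rate such that $L\gg\sqrt N$.

We use the model of Ref. [3]. The modes are the eigenvalues $h=\omega-i\Gamma/2$ of $H_0-i\pi WW^T$, where $H_0$ is an $M\times M$ matrix from the Gaussian orthogonal ensemble (GOE). Full transmission means $W^TW=M\Delta/\pi^2$. We choose units in which the mode spacing is $\Delta=2\pi$, so the inverse dwell time is $N$. An eigenvector $\psi$ has Petermann factor

$$K=(\psi^\dagger\psi)^2/|\psi^T\psi|^2. \tag{2}$$

As in Ref. [3], the limit $M\to\infty$ is taken first. The modes then solve

$$[1+i\mathcal A(h)]v=0,\qquad \mathcal A(h)=\lim_{r\to\infty}\sum_{|\varepsilon_q|<r}\frac{2a_qa_q^T}{h-\varepsilon_q},\qquad \psi_q=\frac{a_q^Tv}{h-\varepsilon_q}. \tag{3}$$

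The closed-cavity levels $\varepsilon_q$ form the stationary, ergodic bulk process of the GOE. The $a_q$ are independent standard Gaussian vectors in $\mathbb R^N$. The lasing mode is the mode with the smallest $\Gamma$ in the window $0\le\omega\le2\pi L$.

Let $f_\nu$ and $F_\nu$ be the density and distribution function of $\chi^2_\nu$. Define

$$Y=\frac{\Gamma K}{K-1},\qquad c_N=\frac{\sqrt\pi\,(N/2)!}{2\,\big((N+1)/2\big)!}, \tag{4}$$

so that $c_1=\pi/4$, $c_2=2/3$, and $c_N\simeq\sqrt{\pi/2N}$ for large $N$. Our result is the following.

**Theorem.** *As $L/\sqrt N\to\infty$, the lasing mode satisfies*

$$\mathrm{Prob}(\Gamma>s,\;Y\le t)=\exp[-c_NL\,F_N(s)]\;F_{N+4}(t)+o(1), \tag{5}$$

*uniformly in $N\ge1$ and $s,t\ge0$.*

For the derivation it is convenient to use a second model with the same limit (3). Let $U$ be an $M\times M$ matrix from the circular orthogonal ensemble (COE). Let $U_0$ be its $n\times n$ corner, $n=M-N$, with eigenvalues $z=e^{-ih/M}$ [11]. Write the eigenvalues of $U$ as $e^{-i\varepsilon_q/M}$, and the last $N$ components of its real eigenvectors as $a_q/\sqrt M$. The modes of $U_0$ then solve Eq. (3) with $2/(h-\varepsilon_q)$ replaced by $M^{-1}\cot[(h-\varepsilon_q)/2M]$ in $\mathcal A$, and with $\psi_q\propto a_q^Tv/(z-e^{-i\varepsilon_q/M})$.

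In both models the levels converge to the bulk GOE process and the $a_q$ to independent Gaussians. The levels with $|\varepsilon_q|>r$ contribute $o(1)$ to $\mathcal A$ as $r\to\infty$, uniformly in $M$, because their mean density is even and their number variance is logarithmic [12]. The modes in a bounded region and their Petermann factors therefore have the same limiting distribution in the two models.

Appendix A gives the density $\rho_k$ of ordered $k$-tuples of modes. We normalise it with respect to $\prod_i(d\omega_i/2\pi)\,d\Gamma_i\,dY_i$. For a single mode and $Y>\Gamma$ it is

$$\rho_1=b_N\,f_N(\Gamma)f_N(Y)\,(Y-\Gamma)\big[(Y-\Gamma)I_1+\Gamma I_2\big], \tag{6}$$

$$I_j=\int_0^1u^j(1-u)^Ne^{\Gamma u}\,du,\qquad b_N=\frac{N+1}{N}\,c_N .$$

At $N=1$ this agrees with the ideal-coupling result of Ref. [6]. Equation (6) does not contain the constraint, which involves all the $\rho_k$.

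By passing to subsequences, it suffices to prove Eq. (5) for constant $N$ and for $N\to\infty$. Uniformity in $s$ and $t$ then follows because the limit laws are continuous.

For constant $N$ the relevant decay rates are of order $L^{-2/N}$. Since $I_1\to1/(N+1)(N+2)$ for $\Gamma\to0$, and $Y^2f_N=N(N+2)f_{N+4}$, Eq. (6) reduces to

$$\rho_1\simeq c_N\,f_N(\Gamma)\,f_{N+4}(Y). \tag{7}$$

Appendix D shows that these modes converge to a Poisson process with this intensity. Equation (5) is then the distribution of its lowest point.

For $N\to\infty$, put $\Lambda=c_NL$. Define $\Gamma_*$ by $\Lambda F_N(\Gamma_*)=1$, and let $\eta=N-\Gamma_*$. The central limit theorem and the Chernoff bound $F_N(N-\eta)\le e^{-\eta^2/4N}$ give

$$\sqrt N\ll\eta\le2\sqrt{N\ln\Lambda}\ll L. \tag{8}$$

We rescale

$$\Gamma=\Gamma_*e^{2x/\eta},\qquad Y=N+\sqrt{2N}\,y. \tag{9}$$

As a function of $\ln\Gamma$, the logarithm of $\Gamma f_N(\Gamma)$ has slope $\eta/2$ at $\Gamma_*$ and second derivative $-\Gamma/2$. Hence $\Lambda f_N(\Gamma)\,d\Gamma\to e^x dx$ and $\Lambda F_N(\Gamma)\to e^x$.

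The main step, carried out in Appendices B and C, is a factorisation. For $(x_i,y_i)$ in a bounded set, the ratio

$$\rho_k\Big/\prod_{i=1}^k b_Nf_N(\Gamma_i)f_N(Y_i) \tag{10}$$

is bounded for all frequencies, and it tends to 1 when all $|\omega_i-\omega_j|\gg\eta$. Since $\eta\ll L$, a vanishing fraction of the frequency $k$-tuples violates this condition. All factorial moments therefore converge to those of a Poisson process with intensity $e^x(2\pi)^{-1/2}e^{-y^2/2}$, and so does the process itself on bounded sets.

It remains to exclude modes with very negative $x$ or large $|y|$. For $x$ bounded above, the inequality $I_j\le j!/(N-\Gamma)^{j+1}$ in Eq. (6) gives

$$\rho_1\le\text{const}\times b_Nf_N(\Gamma)f_N(Y)(1+|y|)^2 .$$

The expected number of such modes is thus arbitrarily small. Consequently the lowest point has $\mathrm{Prob}(x>x_0)\to\exp(-e^{x_0})$, and its $y$ is an independent standard Gaussian. This is Eq. (5), because $\chi^2_{N+4}$ and $\chi^2_N$ have the same Gaussian limit.

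We now turn to the consequences. For fixed $N$, the variable $\kappa=(K-1)\Delta/\Gamma$ of Ref. [3] becomes independent of $\Gamma$, with limiting density

$$P(\kappa)=\frac{\pi^{N/2+2}}{(N/2+1)!}\,\kappa^{-N/2-3}\,e^{-\pi/\kappa}. \tag{11}$$

At $N=1$ this is $\frac43\pi^2\kappa^{-7/2}e^{-\pi/\kappa}$, the full-transmission result of Ref. [3]. Without conditioning on $\Gamma$, we have

$$K-1\simeq\frac{2}{\chi^2_{N+4}}\left[\frac{(N/2)!\;\mathcal E}{c_NL}\right]^{2/N}, \tag{12}$$

where $\mathcal E$ is an independent exponential variable of mean 1.

For $N\to\infty$ we insert Eq. (9) into $K-1=\Gamma/(Y-\Gamma)$ and find

$$K-1=\frac{\Gamma_*}{\eta}\left[1-\frac{\sqrt{2N}}{\eta}\big(y+o(1)\big)\right]. \tag{13}$$

The Petermann factor of the lasing mode is therefore self-averaging, with Gaussian fluctuations. If $\ln\Lambda\ll N$, then $\eta\simeq2\sqrt{N\ln\Lambda}$ and

$$K\simeq\frac12\sqrt{\frac{N}{\ln\Lambda}},\qquad \Lambda\simeq L\sqrt{\frac{\pi}{2N}}, \tag{14}$$

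with fluctuations of relative size $(2\ln\Lambda)^{-1/2}$. If $\ln\Lambda=\alpha N$, then $K\to1/(1-\gamma)$, where $\gamma<1$ solves $\gamma-1-\ln\gamma=2\alpha$. If $\ln\Lambda\gg N$, then $K\to1$.

For broken time-reversal symmetry, the estimates of Ref. [5] give a mean of about $(N/2\ln\Lambda)^{1/2}$. Equation (14) is this expression with $N$ replaced by $N/2$, a rule that was observed numerically there.

In conclusion, Eq. (5) gives the statistics of both cavity parameters in the linewidth (1), for the mode that actually lases and for any number of ideal channels. It is a statement about convergence in distribution and does not imply convergence of moments. We have not treated tunnel barriers in the opening, which Ref. [3] allows for $N=1$, nor broken time-reversal symmetry.

## Appendix A: Density of $k$ modes

We extend the Kac–Rice method of Ref. [7] from eigenvectors to invariant subspaces. A bar denotes complex conjugation, and $N\ge k$.

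Represent a $k$-dimensional subspace of $\mathbb C^n$ by an $n\times k$ isometry $Q$, padded with zeros to $M$ rows. Decompose

$$UQ=QT+s+B,$$

where $s$ lies in $\mathbb C^n$ and is orthogonal to $Q$, while $B$ lies on the $N$ channel sites. The subspace is invariant under $U_0$ when $s=0$, and $T$ then has $k$ of the eigenvalues $z_i$.

At such a point $ds=U_\perp dQ-dQ\,T$, where $U_\perp$ is the compression of $U_0$ to the complement of $Q$. The zeros of $s$ are therefore counted by integrating, over all subspaces, the density of $s$ at zero times the conditional average

$$\mathcal D=\Big\langle\prod_{i=1}^k|\det(z_i-U_\perp)|^2\Big\rangle .$$

We use the following standard formulas [13].

1. The Grassmannian has volume $\pi^{k(n-k)}\prod_{j=1}^k(j-1)!/(n-j)!$.
2. For Haar unitary $U$, the block $QT+s$ has density $\pi^{-nk}\prod_j[(M-j)!/(N-j)!]\,\det(1-T^\dagger T-s^\dagger s)^{N-k}$.
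3. The corner $X=Q^TUQ$ has density $\mathcal N^U_M\det(1-XX^\dagger)^{M-2k}$ for Haar unitary $U$. In the COE it is symmetric, with density $\mathcal N^O_M\det(1-XX^\dagger)^{(M-2k-1)/2}$. For large $M$, $\mathcal N^U_M\simeq(M/\pi)^{k^2}$ and $\mathcal N^O_M\simeq2^{-k}(M/\pi)^{k(k+1)/2}$.
4. Reducing $T$ to upper triangular form gives the Jacobian $\pi^{k(k-1)/2}\prod_{i<j}|z_i-z_j|^2/\prod_jj!$.

Given $X$, the law of $UQ$ is the same in the two ensembles, by invariance. The COE density is therefore the Haar density times the ratio of the two densities in item 3, with a delta function imposing $X=X^T$. At $s=0$ we have $X=\Sigma T$, where $\Sigma=Q^TQ$ is distributed as a corner of $\mathrm{COE}(n)$.

For triangular $T$, the entry $(\Sigma T-T^T\Sigma)_{ij}$ equals $(z_j-z_i)\Sigma_{ij}$ plus entries of $\Sigma$ with a smaller index sum. The delta function thus fixes the off-diagonal entries of $\Sigma$ and cancels the Vandermonde factor. Put

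$$R=(1-\Sigma^\dagger\Sigma)^{-1},\qquad J=1+(1-TT^\dagger)(R-1),$$

so that $\det(1-XX^\dagger)=\det J/\det R$. The measure of ordered $k$-tuples is then

$$\frac{\mathcal N^O_n\mathcal N^O_M}{\pi^{k(k+1)/2}\mathcal N^U_M}\prod_{j=1}^k\frac{(M-j)!}{(n-j)!(N-j)!}\;\frac{\det(1-TT^\dagger)^{N-k}\det R^{N/2+1}}{\det J^{(M-2k+1)/2}}\;\mathcal D\prod_id^2z_i\,d^2\Sigma_{ii}\prod_{i<j}d^2T_{ij}. \tag{A1}$$

Let $V$ be the unit upper triangular matrix of eigenvectors of $T$. Then $V^T\Sigma V=\mathrm{diag}(\sigma_i)$, and

$$p_i\equiv1/K_i=|\sigma_i|^2/\|Ve_i\|^4 .$$

The map $\Sigma_{ii}\mapsto\sigma_i$ is unit triangular and $\det\Sigma=\prod\sigma_i$. Hence $\prod d^2\Sigma_{ii}=|\det\Sigma|^2\prod(dp_i\,d\phi_i/2p_i)$, with $\phi_i=\arg\sigma_i$.

Now write $T=1-i\hat h/M$ and $\hat\Gamma=i(\hat h-\hat h^\dagger)$, and let $M\to\infty$. The powers of $M$ cancel. Using $dp_i=\Gamma_i\,dY_i/Y_i^2$ we obtain

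$$\rho_k=\frac{1}{\pi^{k(k-1)/2}}\prod_{j=1}^k\frac{\Gamma_j}{4Y_j^2(N-j)!}\int\prod_{i<j}d^2\hat h_{ij}\left\langle\frac{|\det\Sigma|^2}{\prod p_i}\det\hat\Gamma^{N-k}\det R^{N/2+1}e^{-\frac12\mathrm{tr}\,\hat\Gamma(R-1)}\,\mathcal D\right\rangle_\phi . \tag{A2}$$

The integral is restricted to $\hat\Gamma>0$ and $\|\Sigma\|<1$.

To evaluate $\mathcal D$ we need the conditional law of $U_\perp$. Put $S=1-\Sigma\Sigma^\dagger$ and $S_X=1-XX^\dagger$. Define isometries $Q_1$ and $Q_2$ by

$$\bar Q=Q\bar\Sigma+Q_1S^{1/2},\qquad \overline{UQ}=Q\bar X+Q_2S_X^{1/2}.$$

Explicitly, $Q_2=(Q_1S^{1/2}\bar T+\bar B)S_X^{-1/2}$, and $Q_1^\dagger\bar Q_1=-\Sigma$.

Symmetry implies $U\,\overline{UQ}=\bar Q$, so the conditioning fixes $U$ on the span of $Q$ and $Q_2$. For an orthonormal basis $E$ of the complement, $\tilde U=E^TUE$ is $\mathrm{COE}(M-2k)$, again by invariance. We choose $E$ to consist of three groups:

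- $k$ vectors $E_s$ in the span of $Q_1$ and $\bar B$;
- $m=n-2k$ real vectors in $\mathbb C^n$ orthogonal to $Q$ and $\bar Q$;
- $N-k$ channel vectors.

Let $\tilde U_0$ be the corner of $\tilde U$ on the first two groups, and put $\beta=E_s^\dagger Q_1$. In the basis formed by $Q_1$ and the $m$ real vectors,

$$U_\perp=(A\oplus0)+(-\Sigma\beta^T\oplus1)\,\tilde U_0\,(\beta\oplus1),\qquad A=S^{1/2}S_X^{-1}T^TS^{1/2}.$$

The relation $T^T\Sigma=\Sigma T$ gives $A=(\Sigma R^{1/2})\,J^{-1}T\,(\Sigma R^{1/2})^{-1}$. Therefore

$$\mathcal D=\langle|\varphi|^2\rangle\prod_i|z_i|^{2m}|\det(z_i-J^{-1}T)|^2,\qquad \varphi=\prod_i\det\big[1-(C_i\oplus z_i^{-1}1_m)\tilde U_0\big], \tag{A3}$$

$$C_i=-\beta\,\Sigma R^{1/2}(z_i-J^{-1}T)^{-1}R^{-1/2}\beta^T. \tag{A4}$$

From $\beta^\dagger\beta=1-S^{1/2}\bar TS_X^{-1}T^TS^{1/2}$ and $S_X=T^TS\bar T+B^T\bar B$ we get $\|\beta\|\le\|BT^{-1}R^{1/2}\|$. As $M\to\infty$,

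$$M(z_i-J^{-1}T)\to-i(h_i-g),\quad g=\hat h-i\hat\Gamma(R-1),\qquad \limsup M\|\beta\|^2\le\|\hat\Gamma^{1/2}R\,\hat\Gamma^{1/2}\|. \tag{A5}$$

For $k=1$ we have $|C_1|^2\to1/p$. The principal minors of $\tilde U$ of order $j$ are uncorrelated, with mean square $(j+1)/\binom{M-1}{j}$; this is a case of Eq. (B2) below. Summing over $j=Mu$ gives

$$\mathcal D\to\Gamma^2(R-1)^2e^{-\Gamma}\int_0^1u(1-u)^Ne^{\Gamma u}(1-u+u/p)\,du .$$

With $Y=\Gamma R$, Eq. (A2) becomes Eq. (6). For bounded $\Gamma$ the convergence is dominated by a multiple of $\Gamma^{N/2-1}(1+Y)^{-2}$.

For general $k$ we need Eq. (A2) only at large $N$, with the $(\Gamma_i,p_i)$ in a compact set. There $\hat h$ is bounded, and Eqs. (A3)–(A4) with Appendix B bound $\mathcal D$ by a power of $\|R\|$ that depends only on $k$. The weight in Eq. (A1) absorbs this power uniformly in $M$. Indeed, $\det J^{-(M-2k+1)/2}$ controls any fixed power of the eigenvalues of $\hat\Gamma R$, and the remaining factor $\det\hat\Gamma^{N/2-k-1}$ controls $\|\hat\Gamma^{-1}\|$. The limit $M\to\infty$ is therefore dominated. The estimates of $\mathcal D$ below apply to both its upper and its lower limit.

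## Appendix B: Average of the determinants

Let $\varphi_d$ be the part of $\varphi$ of total degree $d\le k^2$ in the $C_i$. Different degrees are uncorrelated, as a phase rotation of the first $k$ indices shows. With $\wedge^j$ the exterior power, define

$$\mathcal C_d=\sum_{j_1+\dots+j_k=d}\;\prod_i\|\wedge^{j_i}C_i\|,\qquad \Omega=\prod_{i,j}|\omega_i-\omega_j+i\eta|^2 .$$

We show that if $\eta\gg\sqrt N$ and $\Gamma_i=N-\eta+O(\sqrt N)$, then for large $M$

$$\langle|\varphi_0|^2\rangle=\frac{M^{2k^2}}{\Omega}\Big[1+O\big(\sqrt N/\eta\big)\Big],\qquad \langle|\varphi_d|^2\rangle=\frac{M^{2k^2}}{\Omega}\,O\big(\mathcal C_d^2\,\eta^{-d}\big), \tag{B1}$$

uniformly in the frequencies and the $C_i$. The method is to write each average as a sum of positive terms and compare it term by term with a Gaussian limit. A related comparison for products of traces appears in Ref. [14].

Let $G$ be a complex symmetric Gaussian matrix with $\langle|G_{ij}|^2\rangle=1+\delta_{ij}$, and put $\|P\|^2=\langle|P(G)|^2\rangle$ for a polynomial $P$. Under $G\to u^TGu$ with $u$ unitary, $P$ splits into irreducible components $P_\lambda$ of highest weight $2\lambda$, labelled by partitions. We use two known facts.

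(i) For the COE of size $M'$ [15],

$$\langle|P|^2\rangle_{\rm COE}=\sum_\lambda\frac{\|P_\lambda\|^2}{[M'+1]_\lambda},\qquad [x]_\lambda=\prod_{(i,j)\in\lambda}(x-i+2j-1). \tag{B2}$$

Here $M'=m+N$.

(ii) An irreducible polynomial representation of $\mathrm U(m)$ contains an $\mathrm O(m)$-invariant vector only if its highest weight has the form $2\mu$. That vector is unique up to scale and is represented by the zonal polynomial $Z_\mu$. Its norm $\|Z_\mu\|^2$ is $[m]_\mu$ times a constant independent of $m$ [15,16].

The polynomial $\varphi_d$ is $\mathrm O(m)$ invariant. Decompose it into orthogonal pieces of type $2\lambda$ under $\mathrm U(k+m)$ and type $2\mu$ under $\mathrm U(m)$. Then $\mu\subset\lambda$ and $|\lambda|=|\mu|+d$. Also $\lambda_1\le k$, because $\varphi$ lies in the invariant span of products of $k$ minors, in which each index occurs at most $2k$ times.

By (ii), the $(\lambda,\mu)$ piece is the image of $Z_\mu$ under a $\mathrm U(m)$-equivariant map, and by Schur's lemma this map is a multiple of an isometry. Setting the last row and column of $G$ to zero is the projection onto vectors invariant under the phase of the last index, so it commutes with the map. It preserves $\lambda$ and $\mu$, and it sends $\varphi_d$ and $Z_\mu$ to their versions for $m-1$. The squared norm of the piece is therefore $\gamma_{\lambda\mu}[m]_\mu$, with $\gamma_{\lambda\mu}\ge0$ independent of $m$ at fixed $C_i$ and $z_i$. Thus

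$$\langle|\varphi_d|^2\rangle=\sum_{\lambda,\mu}\gamma_{\lambda\mu}\frac{[m]_\mu}{[M'+1]_\lambda}. \tag{B3}$$

We next compute $\mathcal H_d(\zeta)=\sum\gamma_{\lambda\mu}\zeta^{|\mu|}$. Order by order in $\zeta$, it is the $m\to\infty$ limit of $\|\varphi_d\|^2$ after the substitution $z_i^{-1}\to z_i^{-1}\sqrt{\zeta/m}$.

Split $G$ into blocks $G_{11}$, $G_{12}$, $G_{22}$, with $G_{11}$ of size $k$. By Wick's rule, the quantities $m^{-\ell/2}\mathrm{tr}\,G_{22}^\ell$ and $m^{-\ell/2}G_{12}G_{22}^{\ell-1}G_{12}^T$, $\ell\ge1$, converge in moments to independent circular Gaussians. The traces have variance $2\ell$. The matrices have the law of $G_{11}$ and are independent of it. Taking the Schur complement in each determinant gives

$$\mathcal H_d(\zeta)=\prod_{i,j}\Big(1-\frac{\zeta}{z_i\bar z_j}\Big)^{-2}\;\Big\langle\Big|\Big[\prod_i\det(1-C_i\mathcal G_i)\Big]_d\Big|^2\Big\rangle, \tag{B4}$$

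where $\mathcal G_i$ has the law of $(1-\zeta/|z_i|^2)^{-1/2}G_{11}$. The series converges for $\zeta<\min|z_i|^2$. The last average equals 1 for $d=0$. In general it is $O(\mathcal C_d^2)\max_i(1-\zeta/|z_i|^2)^{-d}$, by Hölder's inequality.

For the upper bound in Eq. (B3), suppose $\mu$ has $\ell\le m$ rows. Its first column gives

$$\frac{[m]_\mu}{[m+2d]_\mu}\le\prod_{r=1}^d\frac{m-\ell+r}{m+r}.$$

Each of the $d$ boxes of $\lambda/\mu$ contributes at least $m-\ell+d+1$ to $[m+2d]_\lambda$. Hence $[m]_\mu\le m^{-d}[m+2d]_\lambda$. Since $\lambda_1\le k$, it follows for large $N$ that

$$\frac{[m]_\mu}{[M'+1]_\lambda}\le m^{-d}\zeta_+^{|\mu|},\qquad \zeta_+=\frac{m+2d+2k}{M'+1+2k}.$$

Therefore $\langle|\varphi_d|^2\rangle\le m^{-d}\mathcal H_d(\zeta_+)$.

For the lower bound at $d=0$, keep only the terms with $|\mu|\le M/\sqrt N$. Their weights are at least $\zeta_-^{|\mu|}$, where

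$$\zeta_-=1-\frac{N+1}{M'+1-M/\sqrt N}.$$

For both values of $\zeta$ we have

$$M\big(1-\zeta_\pm/z_i\bar z_j\big)\to\eta-i(\omega_i-\omega_j)+O(\sqrt N).$$

The mean of $|\mu|$ in the sum $\mathcal H_0(\zeta_-)$ is $\zeta_-\mathcal H_0'/\mathcal H_0=O(M/\eta)$. By Markov's inequality, the discarded terms are a fraction $O(\sqrt N/\eta)$ of that sum. Inserting $\zeta_\pm$ into Eq. (B4) now proves Eq. (B1).

## Appendix C: Factorisation for many channels

Keep $(x_i,y_i)$ in a bounded set. Then $\Gamma_i=\Gamma_*[1+O(1/\eta)]$ and $p_i=1-\Gamma_i/Y_i\simeq\eta/N$. Implied constants depend only on this set and on $k$.

Define a Hermitian matrix $\tau$ with zero diagonal, and a positive matrix $\hat Y$, by

$$\hat\Gamma_{ij}=\sqrt{\Gamma_i\Gamma_j}\,\big(1+\tau/\sqrt N\big)_{ij},\qquad \hat Y=\hat\Gamma^{1/2}R\,\hat\Gamma^{1/2}.$$

By Eq. (A2), the ratio (10) equals $1+O(1/N)$ times

$$\int\prod_{i<j}\frac{d^2\tau_{ij}}{\pi}\left\langle\Phi\;\frac{|\det\Sigma|^2}{\prod p_i}\;e^{\sum\Gamma_i}\mathcal D\right\rangle_\phi,\qquad \Phi=\det\Big(1+\frac{\tau}{\sqrt N}\Big)^{N/2-k-1}\frac{\det\hat Y^{N/2+1}e^{-\mathrm{tr}\hat Y/2}}{\prod Y_i^{N/2+1}e^{-Y_i/2}}. \tag{C1}$$

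We first bound the integrand for all frequencies. Let $\Theta=1+\max(\sqrt N|w-1|+1/w)$, where the maximum is over the eigenvalues $w$ of $1+\tau/\sqrt N$ and of $\hat Y/N$. Because $\mathrm{tr}\,\tau=0$, $\Phi$ is a bounded factor times a product of terms $w^{O(1)}(we^{1-w})^{N/2}$.

For large $N$, one factor $(we^{1-w})^{N/4}$ absorbs any fixed power of $w$. The other is $O(e^{-c\sqrt N|w-1|})$ for some $c>0$. For every fixed $j$ we therefore have

$$\Theta^j\Phi=O\big(e^{-c\|\tau\|/2}\big). \tag{C2}$$

The definition of $\Theta$ also implies

$$\hat\Gamma=\Gamma_*\big[1+O(\Theta/\sqrt N)\big],\qquad \|\hat\Gamma^{-1}\|=O(\Theta/\Gamma_*),\qquad \hat\Gamma(R-1)=\eta+O(\Theta^2\sqrt N).$$

The condition number of $R$ is $O(\Theta^3)$. Since $\Gamma_*+\eta=N$,

$$\|\Sigma\|^2\le\min(1,\|R-1\|)=O(\Theta^3\eta/N). \tag{C3}$$

It follows that $|\det\Sigma|^2/\prod p_i=O(\Theta^{3k})$.

The matrix in Eq. (A5) can now be written as

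$$h_i-g=D_i(1+E_i),\qquad D_i=\mathrm{diag}_l(\omega_i-\omega_l+i\eta),\qquad \|E_i\|=O(\Theta^2\sqrt N/\eta).$$

Here $\prod_i|\det D_i|^2=\Omega$, which cancels the denominator in Eq. (B1). We use $\|D_i^{-1}\|\le1/\eta$ together with

$$|\det(1+E)|\,\|\wedge^j(1+E)^{-1}\|\le\|1+E\|^{k-j}.$$

Equations (A4), (A5), and (C3) then give

$$|\det(1+E_i)|\,\|\wedge^jC_i\|=\Theta^{O(1)}O\big((N/\eta)^{j/2}\big).$$

The term $\varphi_d$ with $d\ge1$ thus contributes $\Theta^{O(1)}O\big((N/\eta^2)^d\big)$ to $e^{\sum\Gamma_i}\mathcal D$. Adding the term $d=0$, we find

$$e^{\sum\Gamma_i}\mathcal D=1+\Theta^{O(1)}O\big(\sqrt N/\eta\big). \tag{C4}$$

By Eqs. (C2)–(C4), the integrand of Eq. (C1) is dominated by an integrable function of $\tau$, uniformly in the frequencies. The ratio (10) is therefore bounded.

Now let $\omega_{\min}=\min_{i\ne j}|\omega_i-\omega_j|\gg\eta$, at fixed $\tau$. The off-diagonal entries of $\hat h$ are $O(\Gamma_*/\sqrt N)$, so $V=1+O(\Gamma_*/\sqrt N\omega_{\min})$. Hence $|\det\Sigma|^2/\prod p_i\to1$, and

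$$\Sigma^\dagger\Sigma=\mathrm{diag}(p_i)+O\Big(\frac{\eta}{N}\frac{\Gamma_*}{\sqrt N\,\omega_{\min}}\Big)=\mathrm{diag}(p_i)+o\big(\Gamma_*N^{-3/2}\big).$$

Because $1-p_i\simeq\Gamma_*/N$, the matrix $R$ equals $\mathrm{diag}(Y_i/\Gamma_i)$ up to a relative error $o(N^{-1/2})$. The eigenvalues of $\hat Y/N$ are then those of

$$1+\big[\tau+\sqrt2\,\mathrm{diag}(y_i)\big]/\sqrt N+o(N^{-1/2}).$$

In particular $\Theta$ stays bounded. Each of the two factors in $\Phi$ tends to $\exp(-\frac12\sum_{i<j}|\tau_{ij}|^2)$. By Eq. (C4) and dominated convergence, the integral (C1) tends to 1, as claimed.

## Appendix D: Fixed number of channels

We work in the model (3). Fix $\varrho$ and call a level *weak* if $|a_q|<\varrho L^{-1/N}$. This has probability $\theta=O(1/L)$.

Construct the $a_q$ from independent Gaussians $a_q'$ as follows. Flag each level independently with probability $\theta$. At a flagged level, draw $a_q$ conditioned to be weak. At an unflagged level, keep $a_q=a_q'$ unless it is weak, in which case redraw it conditioned not to be weak. The resulting $a_q$ are independent standard Gaussians.

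Given the levels, the differences $a_qa_q^T-a_q'a_q'^T$ are independent, with zero mean and variance $O(1/L)$. Let $\mathcal A_l$ be the sum in Eq. (3) with the term $l$ omitted. Near a flagged level $\varepsilon_l$, the function $\mathcal A_l$ therefore differs by $o(1)$ in probability from the one built from the $a_q'$.

Near $\varepsilon_l$, Eq. (3) reads $h-\varepsilon_l=-2i\,a_l^T[1+i\mathcal A_l(h)]^{-1}a_l$. For small $a_l$ it has a unique solution close to $\varepsilon_l$. To leading order,

$$\Gamma=4\,a_l^T\xi,\qquad K-1=-8\,\xi^T\frac{d\mathcal A_l}{dh}\,\xi,\qquad \xi=(1+\mathcal A_l^2)^{-1}a_l, \tag{D1}$$

with $\mathcal A_l$ and its derivative evaluated at $\varepsilon_l$.

By the ergodic theorem, the empirical distribution of these two matrices over the levels in the window converges to their Palm distribution, that is, their law conditioned on a level at the given point. The flags are independent of the levels and of the $a_q'$. The modes produced by weak levels therefore converge, in the variables $(L^{2/N}\Gamma,Y)$, to a Poisson process with some intensity $\nu_\varrho$.

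By Fatou's lemma, $\nu_\varrho\le\nu$, where $\nu$ is the intensity (7) in these variables. We now show that $\nu_\varrho$ exhausts $\nu$. Integrating over $a_l$ in Eq. (D1), the mass of $\nu_\varrho$ in the strip $L^{2/N}\Gamma<s$ tends, for $\varrho\to\infty$, to

$$\frac{(s/2)^{N/2}}{(N/2)!}\;2^{-N}\big\langle\det(1+\mathcal A_l^2)^{1/2}\big\rangle_{\rm Palm}. \tag{D2}$$

The Palm average can be computed in the circular model. Given a level at $\varepsilon=0$, the other levels follow $\mathrm{COE}(M-1)$ weighted by $\prod|\sin(\varepsilon_q/2M)|$. The real symmetric matrix $\mathcal B$ with eigenvalues $-\cot(\varepsilon_q/2M)$ and Haar eigenvectors thus has density $\propto\det(1+\mathcal B^2)^{-(M+1)/2}$. By Hua's integration formula [13], its $N\times N$ corner, which tends to $\mathcal A_l$, has density $\propto\det(1+\mathcal A_l^2)^{-(N+2)/2}$.

Equivalently, $\mathcal S=(1-i\mathcal A_l)/(1+i\mathcal A_l)$ follows $\mathrm{COE}(N)$ weighted by $|\det(1+\mathcal S)|=2^N\det(1+\mathcal A_l^2)^{-1/2}$. The factor $2^{-N}\langle\cdots\rangle_{\rm Palm}$ in Eq. (D2) is therefore the reciprocal of [17]

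$$\big\langle|\det(1+\mathcal S)|\big\rangle_{\mathrm{COE}(N)}=\prod_{j=0}^{N-1}\frac{(j/2)!\,(j/2+1)!}{\big[\big((j+1)/2\big)!\big]^2}=\frac1{c_N}.$$

Equation (D2) thus equals the mass of $\nu$ in the same strip. Since $\nu_\varrho\le\nu$, it follows that $\nu_\varrho\to\nu$. The expected number of modes in the strip that do not come from weak levels vanishes as $L\to\infty$ followed by $\varrho\to\infty$. All narrow modes together therefore converge to the Poisson process with intensity (7), which completes the proof of Eq. (5).
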